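\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\ff}{\mathbb F}
\newcommand{\pp}{\mathbb P}
\newcommand{\aaa}{\mathbb A}
\newcommand{\laz}{\mathbb L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

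\title{Isotropic and numerical equivalence via alternating products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Vishik's theorem that isotropic and numerical
equivalence agree, over a flexible field, for Chow groups modulo $p$, for
Morava K-theories and for the theories $P(m)$. The new ingredient is an
alternating product of cycles. It handles Chow groups and all Morava
K-theories at once, using linear algebra and the Whitney formula in place of
cohomological operations. We also shorten the geometric part of the original
proof, and recover the theorem for the quotient of $BP$ by any non-zero
invariant ideal.
\end{abstract}

\section{Introduction}

A cycle modulo $p$ has an evident reason to be numerically trivial if it comes
from a variety all of whose closed points have degree divisible by $p$. Such
cycles are called \emph{anisotropic}, and the quotient of $\Ch^*=\CH^*/p$ by
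them is the theory $\Ch^*_{iso}$ of \emph{isotropic Chow groups}. Vishik
conjectured \cite[Conjecture 4.7]{Iso} that this is the only reason for
numerical triviality when the ground field is \emph{flexible}, that is, purely
transcendental of infinite transcendence degree over a subfield.

After treating divisors and various low-dimensional cases in \cite{Iso,IN}, he
proved the conjecture in \cite{V}, together with its analogues for the Morava
K-theories $K(m)^*$ and for $P(m)^*=BP^*/(p,v_1,\ldots,v_{m-1})$. Here
$P(\infty)^*=K(\infty)^*=\Ch^*$, and all ground fields have characteristic zero.

\begin{theorem}[{\cite[Theorem 1.4]{V}}]\label{main}
Over a flexible field, $P(m)^*_{iso}=P(m)^*_{Num}$ and
$K(m)^*_{iso}=K(m)^*_{Num}$ for every prime $p$ and all $1\leq m\leq\infty$.
\end{theorem}

This result underlies the construction of the isotropic points of the Balmer
spectra of motivic categories \cite{V,DV}. We deduce it from the following
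statement, which combines Theorems \ref{fields} and \ref{quotients} below.

\begin{theorem}\label{general}
Over a flexible field, $A^*_{iso}=A^*_{Num}$ for a free theory $A^*$ whose
coefficient ring is either
\begin{itemize}
\item[$(1)$] a graded field of characteristic $p>0$, with any formal group law; or
\item[$(2)$] $BP/J$, where $J$ is a non-zero invariant ideal.
\end{itemize}
\end{theorem}

Case (2) is \cite[Theorem 4.8]{V}. The only earlier proof known to us is the
original one, which is summarised in five steps in \cite[Section 2]{BPc}. It
uses Quillen's projector and Landweber--Novikov operations to represent a
numerically trivial class by a morphism $Y\to X$ such that all polynomials in
the Chern classes of $Y$ are numerically trivial on $X$. It then turns the class
into a complete intersection, by passing successively to a product with a
Grassmannian, a projective bundle, a flag bundle and a deformation to the normal
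cone. A generic such intersection is anisotropic. Morava K-theory requires a
further argument, the most intricate in \cite{V}: numerically trivial classes
are lifted to $P(m)^*[v_m^{-1}]$ by a double induction over Landweber--Novikov
operations, combined with Landweber's results on invariant ideals
\cite[4.14--4.16]{V}.

Our main observation is that, with field coefficients, one does not have to look
for a good representative of the given class. If a space of classes has
numerical rank $r$, the alternating product of any $r+1$ of its elements is
numerically trivial on $X^{r+1}$. For a suitable space, the Chern classes of the
\emph{obvious} representative of this product push forward to sums of products
of the same kind, so they are numerically trivial automatically. The given class
is recovered from such a product by contraction. This proves case (1), and so
the conjecture and its Morava version, without $BP$-theory, operations,
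Riemann--Roch or any lifting between theories.

The geometric part of our proof is a shortening of Vishik's. The role of the
Chern classes of $Y$, the twist by a $p$-primary power of a line bundle, and the
use of a Grassmannian, of the deformation to the normal cone and of generic
sections are all his ideas. By using the Gauss map, and one vector bundle in
place of a collection of divisors, we dispense with the auxiliary projective and
flag bundles and with the blow-up formula. Operations enter only in case (2).
There we keep his use of the projector, and obtain
\cite[Propositions 4.1 and 4.3]{V} in the form we need by one comparison of
coefficients, of the kind familiar from Wu's formula. No result of \cite{V} is
assumed.

Two related ideas should be mentioned. The vanishing of exterior powers is
familiar from the finite-dimensionality of Kimura and O'Sullivan \cite{Ki}.
Presentations of cycles as push-forwards of Chern classes are studied, for a
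different purpose, by Koll\'ar and Voisin \cite{KV}. We do not use the results
of either paper.

\section{Isotropic equivalence}

Throughout, $k$ has characteristic zero, and a \emph{variety} is a smooth
projective $k$-scheme, not necessarily connected. Structure morphisms are
denoted by $\pi$. Let $A^*$ be an oriented cohomology theory
\cite[Definition 1.1.2]{LM}, with coefficient ring $A=A^*(\Spec k)$. For a
morphism of varieties $y:Y\to X$ we write $[y]=y_*(1)\in A^*(X)$.

\begin{definition}[{\cite[Section 2]{V}}]
A class $x\in A^*(X)$ is \emph{numerically trivial}, written $x\sim0$, if
$\la x,z\ra:=\pi_*(xz)$ vanishes for all $z\in A^*(X)$. A variety $W$ is
\emph{anisotropic} if $\pi_*:A^*(W)\to A$ is zero. A class is \emph{anisotropic}
if it is the push-forward of a class on an anisotropic variety.
\end{definition}

\begin{observation}\label{formal}
Numerically trivial classes form a homogeneous ideal, stable under pull-backs
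and push-forwards. Anisotropic classes form an ideal, stable under
push-forwards. Anisotropic classes are numerically trivial.
\end{observation}

\begin{proof}
Anisotropic classes are added by taking disjoint unions. The rest follows from
the projection formula, which gives in particular
$\la f_*w,z\ra=\la w,f^*z\ra$.
\end{proof}

The quotients by these two ideals are $A^*_{Num}(X)$ and $A^*_{iso}(X)$. Both
are extended to non-projective smooth schemes by the same construction
\cite[Example 4.1, Definition 4.3]{Iso}, whose only input is the collection of
classes killed on projective ones. So the equality $A^*_{iso}=A^*_{Num}$ amounts
to the following: \emph{every homogeneous numerically trivial class on a
connected variety is anisotropic.}

\section{Free theories, Brown--Peterson theory and Morava K-theories}

\subsection{Free theories}\label{free}

Let $\Omega^*$ be algebraic cobordism and $\laz$ the Lazard ring. A \emph{free}
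theory is one of the form $A^*=\Omega^*\otimes_{\laz}A$, for a graded
$\laz$-algebra $A$. Besides the axioms and the formalism of Chern classes, we
use four standard facts about such theories.

\begin{itemize}
\item[(F1)] For $X$ of pure dimension, the group $\Omega^j(X)$ is generated by
the classes $[Y\to X]$, with $Y$ a connected variety of dimension $\dim X-j$
\cite[Lemma 2.5.11]{LM}. In particular, monomials in Chern classes of degree
$>\dim X$ vanish.

\item[(F2)] Let $\mathcal W\to\aaa^h$ be a projective morphism of smooth schemes
over a field of characteristic zero, with generic fibre $W$. Then
$A^*(\mathcal W)\to A^*(W)$ is surjective. (A generator $[Y\to W]$ is extended
over $\mathcal W$ by taking a closure and resolving its singularities.)

\item[(F3)] If a section of a vector bundle $V$ of rank $r$ on $X$ has smooth
zero scheme $W$ of pure codimension $r$, then $c_r(V)=[W\to X]$
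\cite[Lemma 6.6.7]{LM}.

\item[(F4)] For a Grassmann bundle $G\to B$, the $A^*(B)$-algebra $A^*(G)$ is
generated by the Chern classes of the tautological subbundle; cf.\
\cite[Example 14.6.6]{Fu}. (By the projective bundle axiom, the standard
monomials in the Chern roots of the subbundle and the quotient form an
$A^*(G)$-basis of the cohomology of the complete flag bundle. They already span
it over the subalgebra in question, which is therefore all of $A^*(G)$.)
\end{itemize}

\begin{lemma}\label{twist}
Let $A^*$ be free, with $nA=0$ for some $n>0$. Then every variety $X$ has a very
ample line bundle $M$ with $c_1(M)=0$. Tensoring a vector bundle with $M$ does
not change its Chern classes.
\end{lemma}

\begin{proof}
The $n$-series $[n](t)$ of the formal group law is divisible by $t^2$, so
$[n^s](t)$ is divisible by $t^{2^s}$. Take $M=L^{n^s}$, with $L$ very ample and
$2^s>\dim X$. The last claim follows from the splitting principle.
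\end{proof}

A \emph{graded field} is a non-zero commutative graded ring whose non-zero
homogeneous elements are invertible. Graded modules over it are free, and the
usual linear algebra applies to them. The theories $\Ch^*$ and $K(m)^*$,
$m<\infty$, are free, and their coefficient rings $\ff_p$ and
$\ff_p[v_m,v_m^{-1}]$ are graded fields. This is all we need to know about them.

\subsection{Multiplicative operations}\label{operations}

This subsection is used only in Theorem \ref{quotients}.

A \emph{stable multiplicative operation} $\Phi:A^*\to B^*$ between free theories
is a ring homomorphism commuting with pull-backs, such that
$\Phi(c_1(L))=\gamma(c_1(L))$ for all line bundles $L$, where
$\gamma(t)=t+\ldots\in B[[t]]$. Put
$\Td_\Phi(X)=\prod_i(t/\gamma(t))|_{t=\lambda_i}$, where the $\lambda_i$ are the
Chern roots of $T_X$ in $B^*$. The Riemann--Roch theorem
\cite[Theorem 2.5.4]{Pa} states that, for a morphism of varieties $f:Y\to X$,
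\begin{equation}\label{RR}
\Phi(f_*w)\cdot\Td_\Phi(X)=f_*\bigl(\Phi(w)\cdot\Td_\Phi(Y)\bigr).
\end{equation}
We need two such operations.

The total Landweber--Novikov operation $S:\Omega^*\to\Omega^*[\mathbf b]$, where
$\mathbf b=(b_1,b_2,\ldots)$, has $\gamma(t)=t+b_1t^2+b_2t^3+\ldots$ and reduces
to the identity at $\mathbf b=0$ \cite[Example 4.1.25]{LM}. The coefficients of
$\Td_S(Y)$ are the monomial symmetric functions evaluated on $-T_Y$. Hence they
span all integral polynomials in the Chern classes of $-T_Y$, or equivalently of
$T_Y$.

The Brown--Peterson theory $BP^*$ is the free theory of the universal
$p$-typical law, over $BP=\zz_{(p)}[v_1,v_2,\ldots]$. Quillen's projector
provides a degree-preserving stable multiplicative operation
$\eta:BP^*\to\Omega^*\otimes\zz_{(p)}$, which is a section of the canonical map
$\Omega^*\otimes\zz_{(p)}\to BP^*$; see \cite{Qu} and
\cite[Proposition 4.9(2) and its proof]{SU}.

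A homogeneous ideal $J\subset BP$ is \emph{invariant} if the
$BP$-Landweber--Novikov operations preserve it. The ideals
$I(m)=(p,v_1,\ldots,v_{m-1})$, $1\leq m\leq\infty$, are invariant \cite{La}, and
$P(m)=BP/I(m)$. Since $BP_*BP$ classifies strict isomorphisms of $p$-typical
laws \cite[A2.1.26--A2.1.27]{Ra}, an invariant ideal has the following property.
\begin{itemize}
\item[(I)] If $f,g:BP\to R$ classify strictly isomorphic formal group laws and
$f(J)=0$, then $g(J)=0$.
\end{itemize}
A non-zero invariant ideal contains a power of $p$. Indeed, all laws over a
$\qq$-algebra are strictly isomorphic, so (I) shows that $1\otimes J$ vanishes
in $(BP/J)_\qq\otimes_\qq BP_\qq$, which forces $(BP/J)_\qq=0$.

\section{The Main Theorem}

\subsection{The strategy of the proof}

For a morphism of varieties $y:Y\to X$, consider the $A$-submodule
\[
C(y)=\bigl\{\,y_*F(c_1(T_Y),c_2(T_Y),\ldots)\ \bigm|\
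F\text{ a polynomial over }A\,\bigr\}\subset A^*(X).
\]
It contains $[y]$. Note that the same polynomial is used on all components of
$Y$, so their contributions may cancel.

We first show that a numerically trivial top Chern class is anisotropic
(Proposition \ref{top}). From this we deduce a criterion, valid in every torsion
free theory in the sense that $A^*$ is free and $nA=0$: if $C(y)\sim0$, then
$[y]$ is anisotropic (Proposition \ref{criterion}). We apply it to an
alternating product when $A$ is a graded field (Theorem \ref{fields}), and to
the lifting given by $\eta$ when $A=BP/J$ (Theorem \ref{quotients}).

\subsection{The proof}

From now on $k$ is flexible, $A^*$ is a free theory with $nA=0$ for some $n>0$,
and varieties are of pure dimension. Pull-backs of vector bundles are often left
implicit.

\begin{proposition}\label{top}
Let $V$ be a vector bundle of rank $r$ on a variety $D$. If $c_r(V)\sim0$, then
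$c_r(V)$ is anisotropic.
\end{proposition}

\begin{proof}
By Lemma \ref{twist} we may assume that $V$ is generated by global sections
$e_1,\ldots,e_h$. These data involve only finitely many of the independent
variables generating $k$. Choosing $h$ other variables, we can write
$k=k'(t_1,\ldots,t_h)$, where $D$, $V$ and the $e_i$ come from $D'$, $V'$ and
$e_i'$ over $k'$.

Let $\mathcal W\subset D'\times\aaa^h$ be the kernel of the surjection
$(e'_1,\ldots,e'_h):O^h\to V'$. It is a vector bundle of rank $h-r$ over $D'$.
The generic fibre $W$ of $\mathcal W\to\aaa^h$ is the zero scheme of
$\sum t_ie_i$ in $D$. It is regular, hence smooth over $k$, and is of pure
codimension $r$ (possibly empty). By (F3), $c_r(V)=[i]$ for the inclusion
$i:W\to D$.

The composite $A^*(D')\to A^*(\mathcal W)\to A^*(W)$ is surjective, by homotopy
invariance and (F2), and it factors through $i^*:A^*(D)\to A^*(W)$. So every
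class on $W$ has the form $i^*z$, and $\pi_*(i^*z)=\la c_r(V),z\ra=0$. Thus $W$
is anisotropic.
\end{proof}

\begin{proposition}\label{criterion}
Let $y:Y\to X$ be a morphism of varieties. If all elements of $C(y)$ are
numerically trivial, then $[y]$ is anisotropic.
\end{proposition}

\begin{proof}
\emph{The Gauss map.} By Lemma \ref{twist}, we can embed $Y$ in a projective
space $\pp$ so that $c_1(O(1))$ restricts to zero on $Y$. Let
$G=\Gr(\dim Y,T_\pp)\to\pp$ be the Grassmann bundle, with tautological subbundle
$\mathcal T\subset T_\pp$. The subbundle $T_Y\subset T_\pp|_Y$ lifts the
embedding to $e:Y\to G$, with $e^*\mathcal T=T_Y$. Put
\[
Z=X\times G,\qquad g=(y,e):Y\to Z,\qquad
V=T_X\oplus T_{G/\pp}\oplus(T_\pp/\mathcal T).
\]
Then $g$ is a closed embedding. Let $N$ be its normal bundle and $r$ the rank of
$N$. Since $[V]=[T_Z]-[\mathcal T]$ in $K_0(Z)$, we have
\begin{equation}\label{normal}
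[g^*V]=[N]\quad\text{in }K_0(Y).
\end{equation}
By (F4) and the projective bundle axiom, $A^*(Z)$ is generated over $A^*(X)$ by
$c_1(O(1))$ and the Chern classes of $\mathcal T$. So, for $w\in A^*(Z)$, the
class $g^*w$ is a sum of terms $c\cdot y^*z$, where $z\in A^*(X)$ and $c$ is a
polynomial in the Chern classes of $T_Y$. Therefore $\la[g],w\ra=\pi_*(g^*w)$ is
a sum of terms $\la y_*c,z\ra=0$. Thus $[g]\sim0$.

\emph{The deformation to the normal cone} (see \cite[\S5.1]{Fu}). Let $D$ be the
blow-up of $Z\times\pp^1$ along $Y\times0$, and let $i:Z\to D$ be its fibre over
$1$. The exceptional divisor $j:E\to D$ is the bundle of lines
$\pp_Y(N\oplus O)$, and $O(-E)|_E=O_E(1)$. The strict transform of
$Y\times\pp^1$ is a copy of $Y\times\pp^1$. Its fibre over $1$ is $ig(Y)$, and
its fibre over $0$ is $Y_0=\pp_Y(O)\subset E$. Hence $[Y_0\to D]=i_*[g]$.
Moreover, $Y_0$ is the zero scheme of the section of $N\otimes O_E(1)$ given by
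$O_E(-1)\to N\oplus O\to N$. The Whitney and projection formulas, with
\eqref{normal} and (F3), now give
\[
c_{r+1}\bigl(O(E)\oplus V(-E)\bigr)
=j_*\,c_r\bigl(N\otimes O_E(1)\bigr)=[Y_0\to D]=i_*[g].
\]
So $i_*[g]$ is a numerically trivial top Chern class, and is anisotropic by
Proposition \ref{top}. Its push-forward along $D\to Z\to X$ is $[y]$.
\end{proof}

We can now treat Chow groups and Morava K-theories.

\begin{theorem}\label{fields}
Let $k$ be flexible, and let $A^*$ be a free theory whose coefficient ring is a
graded field of characteristic $p>0$. Then $A^*_{iso}=A^*_{Num}$.
\end{theorem}

\begin{proof}
Let $x\in A^*(X)$ be numerically trivial. There is a finite set $\mathcal Y$ of
morphisms from connected varieties to $X$ such that the graded module
$U=\sum_{y\in\mathcal Y}A\cdot[y]$ satisfies
\begin{equation}\label{closed}
x\in U,\qquad C(y)\subset U\quad\text{for all }y\in\mathcal Y.
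\end{equation}
Indeed, (F1) gives a finite set satisfying the first condition. For $y:Y\to X$,
the module $C(y)$ is spanned by $[y]$ and the push-forwards of finitely many
Chern monomials of positive degree. By (F1), these push-forwards are
combinations of finitely many classes $[Y'\to X]$ with $\dim Y'<\dim Y$. Adjoin
these morphisms and repeat with them. The process stops because the dimension
drops.

Let $u_1,\ldots,u_r\in U$ be homogeneous elements giving a basis of the image
$\overline U$ of $U$ in $A^*_{Num}(X)$. For $w_0,\ldots,w_r\in U$, put
\[
\Alt(w_0,\ldots,w_r)=\sum_{\sigma\in\mathfrak S_{r+1}}\sgn(\sigma)\,
w_{\sigma(0)}\times\cdots\times w_{\sigma(r)}\ \in A^*(X^{r+1}).
\]

\emph{These classes are numerically trivial.} The map $\Alt$ is $A$-multilinear
and alternating. By Observation \ref{formal}, its value is numerically trivial
as soon as one argument is. So the induced map to $A^*_{Num}(X^{r+1})$ factors
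through $\Lambda^{r+1}_A\overline U=0$.

\emph{These classes are anisotropic.} By multilinearity we may assume that
$w_i=[y_i]$, with $y_i:Y_i\to X$ in $\mathcal Y$. Let
$T=Y_0\times\cdots\times Y_r$, and let $y_\sigma:T\to X^{r+1}$ be the morphism
whose $i$-th coordinate is $y_{\sigma(i)}\circ pr_{\sigma(i)}$. Let
$y:Y\to X^{r+1}$ be the disjoint union of the $y_\sigma$, each taken once if
$\sigma$ is even and $p-1$ times if $\sigma$ is odd. Then
$[y]=\Alt(w_0,\ldots,w_r)$.

A polynomial in the Chern classes of $T_Y$ restricts to the same class on every
copy of $T$. By the Whitney formula, this class is a sum of products
$a_0\times\cdots\times a_r$, where $a_i$ is a polynomial in the Chern classes of
$T_{Y_i}$. Its push-forward under $y$ is therefore the sum of the corresponding
classes
\[
\Alt\bigl((y_0)_*a_0,\ldots,(y_r)_*a_r\bigr).
\]
All the arguments lie in $U$ by \eqref{closed}, so these classes are numerically
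trivial. Thus $C(y)\sim0$, and $[y]$ is anisotropic by Proposition
\ref{criterion}.

\emph{Recovering $x$.} The functionals $\la u_i,-\ra$ are linearly independent,
so there are $z_1,\ldots,z_r\in A^*(X)$ with $\la u_i,z_j\ra=\delta_{ij}$. We
also have $\la x,z_j\ra=0$. Writing $u_0=x$, we get
\[
(pr_0)_*\bigl(\Alt(u_0,\ldots,u_r)\cdot(1\times z_1\times\cdots\times z_r)\bigr)
=\sum_\sigma\sgn(\sigma)\,u_{\sigma(0)}\prod_{j=1}^r\la u_{\sigma(j)},z_j\ra=x,
\]
since only the identity permutation contributes. By Observation \ref{formal},
$x$ is anisotropic.
\end{proof}

\begin{remark}
The assumption that $A$ is a graded field cannot be replaced by $nA=0$.
Proposition \ref{criterion} holds for $\CH^*/p^2$, but the isotropic and
numerical versions of this theory differ \cite{prim}.
\end{remark}

It remains to treat the quotients of $BP^*$.

\begin{theorem}\label{quotients}
Let $k$ be flexible, $J\subset BP$ a non-zero invariant ideal, and
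$A^*=BP^*\otimes_{BP}BP/J$. Then $A^*_{iso}=A^*_{Num}$.
\end{theorem}

\begin{proof}
Choose $s$ with $p^s\in J$, and write $z\mapsto\bar z$ for the surjection
$BP^*\to A^*$. Consider the stable multiplicative operation
\[
\Phi:\ BP^*\xrightarrow{\ \eta\ }\Omega^*\otimes\zz_{(p)}
\xrightarrow{\ S\ }\Omega^*[\mathbf b]\otimes\zz_{(p)}
\longrightarrow A^*[\mathbf b].
\]
At $\mathbf b=0$ we have $\Phi(z)=\bar z$, and hence $\Td_\Phi(X)=1$. The series
$\gamma$ of $\Phi$ is a strict isomorphism between the laws classified by the
canonical map $BP\to A[\mathbf b]$ and by $\Phi$. So $\Phi(J)=0$, by (I).

Let $x\in BP^*(X)$ be homogeneous with $\bar x\sim0$, so that $\pi_*(xz)\in J$
for all $z\in BP^*(X)$. By \eqref{RR},
\[
\bigl\la\Phi(x),\ \Phi(z)\Td_\Phi(X)\bigr\ra=\Phi(\pi_*(xz))=0 .
\]
Write $\Phi(x)=\sum_\alpha x_\alpha\mathbf b^\alpha$. The coefficient of
$\mathbf b^\alpha$ on the left is $\la x_\alpha,\bar z\ra$ plus terms
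$\la x_\beta,\,\cdot\,\ra$ in which $\mathbf b^\beta$ properly divides
$\mathbf b^\alpha$. By induction on the degree of $\mathbf b^\alpha$, all the
$x_\alpha$ are numerically trivial.

By (F1), the homogeneous class $\eta(x)$ is congruent modulo $p^s$ to a
combination of classes of morphisms with non-negative integer coefficients.
Taking a disjoint union, we get $\eta(x)\equiv[y]\pmod{p^s}$ for a single
morphism $y:Y\to X$, with $Y$ of pure dimension. Then $[y]=\bar x$ in $A^*(X)$,
and \eqref{RR} for $S$ gives
\[
y_*\Td_S(Y)=\Phi(x)\cdot\Td_S(X)\quad\text{in }A^*(X)[\mathbf b].
\]
The coefficients on the left span $C(y)$, and those on the right are numerically
trivial. By Proposition \ref{criterion}, $\bar x$ is anisotropic.
\end{proof}

This proves Theorem \ref{general}. Theorem \ref{main} follows by taking $A=K(m)$
in Theorem \ref{fields} and $J=I(m)$ in Theorem \ref{quotients}.

\section{Applications}

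The category of Chow motives of an oriented theory depends only on the values of
the theory on varieties, with their products, pull-backs and push-forwards. So
Theorem \ref{general} has the following consequence.

\begin{corollary}
Let $k$ be flexible, and let $A^*$ be as in Theorem \ref{general}. Then the
natural functor from isotropic to numerical $A$-Chow motives over $k$ is an
equivalence.
\end{corollary}

The passage from this equivalence to points of Balmer spectra is carried out in
\cite[Section 5]{V} and \cite{DV}, and is unaffected by the change of proof.

\end{document}
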